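\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\udim}{\underline{dim}}
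\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Standard filtrations of $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite dimensional algebras over which every $\tau$-rigid module is filtered by each stratifying system that it induces. They are the algebras which are standardly stratified for all orders and whose defining bimodules remain projective under repeated dualisation. We also characterise, over any algebra, the stratifying systems induced by $\tau$-rigid modules.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is standardly stratified, in the sense of V. Dlab \cite{Dl}, when its projective modules are filtered by the standard modules attached to an order on its simple modules. This property depends on the order. V. Dlab and C. M. Ringel proved in \cite{DR} that an algebra is quasi-hereditary for all orders exactly when it is hereditary, and L. Li described in \cite{Li} the algebras that are standardly stratified for all orders. The relations between standard modules were axiomatised by K. Erdmann and C. S\'aenz \cite{ES}. We use their notion in the following form.

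\begin{definition}
A \textit{stratifying system} of size $t$ is a sequence $\Theta=(\Theta(1),\dots,\Theta(t))$ of indecomposable modules such that $\Hom_A(\Theta(j),\Theta(i))=0$ for $j>i$ and $\Ext^1_A(\Theta(j),\Theta(i))=0$ for $j\geq i$.
\end{definition}

O. Mendoza and H. Treffinger showed in \cite{MT} that standard modules can be built from any basic $\tau$-rigid module $M$. A decomposition $M=\bigoplus_{i=1}^tM_i$ into indecomposables is \textit{TF-admissible} if $M_i\notin\Fac(M_{>i})$ for all $i$, where $M_{>i}:=\bigoplus_{j>i}M_j$. Their main theorem says that such a decomposition exists, and that the modules
$$\Delta_M(i):=M_i/\Tr_{M_{>i}}(M_i)$$
form a stratifying system $\Delta_M$. This system generates the torsion class $\Fac(M)$, and it can be completed, by adding modules in front, to a system whose size is the number $n$ of simple modules. The last part of their theorem says that $\Lambda:=\End_A(M)^{op}$ is standardly stratified and that $\Hom_A(M,-):\F(\Delta_M)\to\F({}_\Lambda\Delta)$ is an equivalence. That part needs the extra hypothesis $M\in\F(\Delta_M)$.

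Several reformulations of this hypothesis, for a fixed module, were given by O. Mendoza, C. S\'aenz and H. Treffinger in \cite{MST}. The construction itself has been extended to nested families of torsion pairs in \cite{AdS,AMdS}, and its relation to $\tau$-exceptional sequences is a bijection \cite{BM,MT,BKT}. In this paper we determine exactly the algebras over which the hypothesis can be dropped.

An $(S,T)$-bimodule $N$ has two duals, $N^\ell:=\Hom_S(N,S)$ and $N^r:=\Hom_{T^{op}}(N,T)$, both of which are $(T,S)$-bimodules. We call $N$ \textit{fully dualisable} if $N$, and every bimodule obtained from $N$ by repeatedly taking duals, is projective on both sides.

\begin{definition}\label{def:species}
A basic algebra $A$ is \textit{species-like} if it has a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ such that:
\begin{itemize}
\item[(SL1)] $e_jAe_i=0$ for $j<i$;
\item[(SL2)] the ideal $J:=\bigoplus_{j>i}e_jAe_i$ is projective as a left $A$-module;
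\item[(SL3)] $J/J^2$ is a fully dualisable bimodule over $R:=\bigoplus_iR_i$, where $R_i:=e_iAe_i$.
\end{itemize}
\end{definition}

The first two conditions describe the algebras studied in \cite{Li}. If the local algebras $R_i$ are self-injective, the third only asks that $J/J^2$ be projective on both sides. Our main result is the following.

\begin{theorem}\label{thm:main}
For a basic finite dimensional algebra $A$ over any field, the following statements are equivalent.
\begin{itemize}
\item[(a)] $M\in\F(\Delta_M)$ for every basic $\tau$-rigid module $M$ and every TF-admissible decomposition of $M$.
\item[(b)] For every basic $\tau$-tilting module $M$ and every TF-admissible decomposition of $M$, the algebra $\End_A(M)^{op}$ is standardly stratified for the order of the summands.
\item[(c)] If $U\oplus V$ is $\tau$-rigid, $V$ is indecomposable and $V\notin\Fac(U)$, then $\Tr_U(V)\in\add(U)$.
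\item[(d)] $A$ is species-like.
\end{itemize}
\end{theorem}

Thus the whole of the theorem of \cite{MT} holds with no extra hypothesis over species-like algebras, and over any other algebra its conclusion fails for some $\tau$-tilting module. Over species-like algebras we can also strengthen its other parts.

\begin{theorem}\label{thm:species}
Let $A$ be species-like, with $n$ simple modules.
\begin{itemize}
\item[(a)] Every indecomposable $\tau$-rigid module $X$ has projective dimension at most one and is free over $\End_A(X)^{op}$. This algebra is isomorphic to some $R_i$.
\item[(b)] The systems $\Delta_M$ are exactly the stratifying systems whose members have finite projective dimension.
\item[(c)] Every $\Delta_M$ can be completed to a system of size $n$ induced by a $\tau$-tilting module, with the new members in any prescribed positions.
\end{itemize}
\end{theorem}

For hereditary algebras these statements go back to D. Happel and C. M. Ringel \cite{HR}, W. Crawley-Boevey \cite{CB} and C. M. Ringel \cite{Ri}; for (b) see also \cite[Theorem 11.3]{AMdS}. Beyond that case, the closest results known to us concern two families of species-like algebras. C. Geiss, B. Leclerc and J. Schr\"oer proved (a) for their algebras $H(C,D,\Omega)$ in \cite[Theorem 1.2]{GLS2}, using a lemma of L. Demonet and a lift to an order in a hereditary algebra. I. Nonis compared the $\tau$-exceptional sequences of a quiver over a local algebra with those over the ground field \cite{No}. Both arguments pass to a hereditary algebra, whereas we work directly in $\modu(A)$.

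Our proof adapts the mutation of exceptional sequences \cite{CB,Ri}, reflection functors \cite{BGP}, and the idea behind the algorithm of H. Derksen and J. Weyman \cite{DW}. The main difficulty is that the lemma of Happel and Ringel on maps between exceptional modules uses the vanishing of $\Ext^2$. We replace it by an argument with dimension vectors, in Proposition \ref{prop:dichotomy}. Conditions on duals of bimodules appear earlier in \cite{DRS} for division rings and in J. K\"ulshammer's work on pro-species \cite{Ku}.

\medskip
Not every stratifying system has the form $\Delta_M$. Indeed, H. Treffinger has constructed systems of infinite size \cite{Tr}. Our last result, which is more elementary, describes the image of the construction over an arbitrary algebra.

\begin{theorem}\label{thm:image}
Let $A$ be any finite dimensional algebra.
\begin{itemize}
\item[(a)] A stratifying system $\Theta$ has the form $\Delta_M$ if and only if, for every $i$, we have $\Ext^1_A(\Theta(i),X)=0$ whenever $X\in\Fac(\Theta(1)\oplus\dots\oplus\Theta(i))$ and $\Hom_A(\Theta(j),X)=0$ for all $j>i$.
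\item[(b)] Suppose that the ground field is algebraically closed and that $A$ has finite global dimension. Then every stratifying system has the form $\Delta_M$ if and only if $A$ is hereditary.
\end{itemize}
\end{theorem}

Part (b) fails in infinite global dimension, and we do not classify the algebras with this property there.

\medskip
Section \ref{sec:background} collects the results that we quote, and Section \ref{sec:image} proves Theorem \ref{thm:image}. Section \ref{sec:species} develops the basic properties of species-like algebras. In Section \ref{sec:frames} we describe their $\tau$-rigid modules and prove Theorem \ref{thm:species}. Section \ref{sec:converse} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:examples} contains examples.

\section{Setting and background}\label{sec:background}

We fix a field $k$ and a basic finite dimensional $k$-algebra $A$, with primitive orthogonal idempotents $e_1,\dots,e_n$ and projective modules $P_i=Ae_i$. Modules are finite dimensional left modules, bimodules are finite dimensional with $k$ acting centrally, and $D=\Hom_k(-,k)$. We omit the subscript $A$ from $\Hom$ and $\Ext$.

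The classes $\Fac(X)$ and $\Sub(X)$ consist of the quotients and the submodules of modules in $\add(X)$. The trace $\Tr_X(Y)$ is the sum of the images of all maps $X\to Y$, and $\F(\mathcal{X})$ is the class of modules filtered by members of $\mathcal{X}$. We put $\Lambda_X:=\End(X)^{op}$. Then $X$ is an $(A,\Lambda_X)$-bimodule, and $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are $(\Lambda_X,\Lambda_Y)$-bimodules.
\medskip

{\sc Rigid modules.} A module $X$ is \textit{rigid} if $\Ext^1(X,X)=0$, and \textit{$\tau$-rigid} if $\Hom(X,\tau X)=0$. A $\tau$-rigid module with $n$ non-isomorphic indecomposable summands is \textit{$\tau$-tilting}. By \cite[Proposition 5.8]{AS},
\begin{equation}\label{eq:AS}
\Hom(Y,\tau X)=0\iff\Ext^1(X,\Fac(Y))=0.
\end{equation}
In particular, a rigid module $X$ with $\pd X\le1$ is $\tau$-rigid. We need the following standard fact.

\begin{lemma}\label{lem:rigid}
Let $0\to U\to M\to V\to0$ be exact, with $M$ rigid, $\pd M\le1$, $\pd V\leq1$ and $\Hom(U,V)=0$. Then $U$ and $V$ are rigid.
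\end{lemma}

\begin{proof}
The groups $\Ext^1(U,M)$ and $\Ext^1(M,V)$ are quotients of $\Ext^1(M,M)=0$. Since $\Hom(U,V)=0$, they contain $\Ext^1(U,U)$ and $\Ext^1(V,V)$ respectively.
\end{proof}

{\sc Filtrations.} If $\Theta$ is a stratifying system of size $t$, every $M\in\F(\Theta)$ has a filtration
\begin{equation}\label{eq:filt}
M=M^1\supseteq\dots\supseteq M^{t+1}=0,\qquad M^c/M^{c+1}\in\add(\Theta(c)).
\end{equation}
The algebra $A$ is \textit{standardly stratified} for the natural order if $A\in\F(\Delta_A)$. In that case the following well-known statements hold.
\begin{itemize}
\item[(S1)] The kernel of $P_i\to\Delta_A(i)$ is filtered by the $\Delta_A(j)$ with $j>i$.
\item[(S2)] $\Tr_{P_n}(P_i)\in\add(P_n)$ for all $i$.
\item[(S3)] The algebra $eAe$ is standardly stratified for every $e=e_s+\dots+e_n$.
\end{itemize}
\medskip

{\sc $\tau$-exceptional sequences.} If $X$ is $\tau$-rigid, the modules $Y$ with $\Hom(X,Y)=0=\Hom(Y,\tau X)$ form a subcategory $\mathcal{J}(X)$. It is closed under kernels, cokernels and extensions, and it is equivalent to a module category \cite{Ja,DIRRT}. A sequence $(X_1,\dots,X_t)$ of indecomposables is \textit{$\tau$-exceptional} \cite{BM} if $X_t$ is $\tau$-rigid and $(X_1,\dots,X_{t-1})$ is $\tau$-exceptional in $\mathcal{J}(X_t)$.

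\begin{theorem}[{\cite[Sections 3 and 5]{MT}}]\label{thm:MT}
Let $M\neq0$ be a basic $\tau$-rigid module.
\begin{itemize}
\item[(a)] $M$ has a TF-admissible decomposition. Each such decomposition extends to one of a $\tau$-tilting module by adding summands in front.
\item[(b)] $\Delta_M$ is a stratifying system, and the smallest torsion class containing it is $\Fac(M)$.
\item[(c)] If $M\in\F(\Delta_M)$, then $\Lambda_M$ is standardly stratified for the order of the summands.
\item[(d)] The systems $\Delta_M$ are exactly the $\tau$-exceptional sequences.
\end{itemize}
\end{theorem}

{\sc Silting mutation.} Let $T=U\oplus T'$ be a basic silting complex in $K^b(\proj A)$, with $U$ indecomposable. The \textit{left mutation} at $U$ replaces $U$ by the cone of its minimal left $\add(T')$-approximation, and the \textit{right mutation} is defined dually. These operations give silting complexes and are mutually inverse \cite{AI}.

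\begin{theorem}[{\cite[Sections 2 and 3]{AIR}, see also \cite{DIJ}}]\label{thm:AIR}
Let $T=U\oplus T'$ as above be a two-term complex.
\begin{itemize}
\item[(a)] $T$ is the direct sum of the minimal projective presentation of a $\tau$-rigid module and of $P[1]$ for some projective module $P$.
\item[(b)] Exactly one of the two mutations at $U$ is a two-term complex. It is the left one if and only if $H^0(U)\notin\Fac(H^0(T'))$.
\item[(c)] If $T\not\cong A$, then some right mutation of $T$ is a two-term complex.
\end{itemize}
\end{theorem}

\section{Stratifying systems induced by $\tau$-rigid modules}\label{sec:image}

In this section $A$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:image}]
(a) Let $\Theta=\Delta_M$, and let $X$ be as in the statement. By Theorem \ref{thm:MT}(b), applied to $M_{>i}$, we have $\Hom(\Fac(M_{>i}),X)=0$. In particular $\Hom(\Tr_{M_{>i}}(M_i),X)=0$, so $\Ext^1(\Theta(i),X)$ embeds in $\Ext^1(M_i,X)$. The latter group vanishes because $X\in\Fac(M)$.

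Conversely, suppose that $\Theta$ has size $t$ and satisfies the condition. For $i=t$, the condition and \eqref{eq:AS} show that $\Theta(t)$ is $\tau$-rigid and that the other members lie in $\mathcal{J}(\Theta(t))$. Epimorphisms and extension groups in this subcategory agree with those of $\modu(A)$, and its objects receive no non-zero map from $\Theta(t)$. Hence $(\Theta(1),\dots,\Theta(t-1))$ satisfies the same condition in $\mathcal{J}(\Theta(t))$. By induction $\Theta$ is $\tau$-exceptional, and Theorem \ref{thm:MT}(d) applies.

(b) If the members of $\Theta$ have projective dimension at most one, then the condition in (a) follows from $\Ext^1(\Theta(i),\Theta(j))=0$ for $j\le i$. This settles the hereditary case.

For the converse, recall that the simple modules $S_i$ are rigid by the no loops theorem \cite{Ig}. Let $j\ne i$ and let $I_j$ be the injective envelope of $S_j$. Then $(I_j,S_i)$ is a stratifying system, so (a) and \eqref{eq:AS} give $\Hom(I_j,\tau S_i)=0$. Let $Q_1\to Q_0$ be the minimal projective presentation of $S_i$, and let $\nu$ be the Nakayama functor. Since $\tau S_i=\Ker(\nu Q_1\to\nu Q_0)$ and $I_j=\nu P_j$, we have
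$$0=\Hom(I_j,\tau S_i)\cong\Hom(P_j,\Omega^2S_i).$$
So $S_i$ is the only possible composition factor of $\Omega^2S_i$, and hence $\Omega^2S_i\in\add(S_i)$. As $\pd S_i$ is finite, this forces $\Omega^2S_i=0$.
\end{proof}

\section{Species-like algebras}\label{sec:species}

Over a finite product of local algebras, a module of finite projective dimension is projective. We use this repeatedly. For a bimodule $N$ that is projective on both sides, we have $(N^\ell)^r\cong N\cong(N^r)^\ell$.

\begin{lemma}\label{lem:bimod}
Consider bimodules between finite products of local algebras.
\begin{itemize}
\item[(a)] Duals, direct summands and tensor products of fully dualisable bimodules are fully dualisable.
\item[(b)] If two terms of a short exact sequence are fully dualisable, so is the third.
\item[(c)] Between self-injective algebras, every bimodule that is projective on both sides is fully dualisable.
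\end{itemize}
\end{lemma}

\begin{proof}
(a) A tensor product of bimodules that are projective on both sides is projective on both sides. Each of its duals is the tensor product of the corresponding duals in reverse order.

(b) The third term is projective on both sides. So the sequence splits on each side, and both dual sequences are exact. Now repeat the argument.

(c) Let $N$ be such an $(S,T)$-bimodule. Then $N^\ell$ is projective over $S$. Since $S\in\add(DS)$, as a $T$-module it lies in $\add(DN)$, so it is injective and hence projective. The same holds for $N^r$, and we repeat.
\end{proof}

Assume (SL1). Then $A=R\oplus J$. We put $E_i:=P_i/Je_i$, and we call a module \textit{locally free} if it is projective over $R$. If two terms of a short exact sequence are locally free, so is the third. For the algebras $H(C,D,\Omega)$, part (a) of the next lemma is in \cite{GLS1} and part (b) is Demonet's lemma from \cite{GLS2}.

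\begin{lemma}\label{lem:lf}
Suppose that $A$ satisfies {\rm(SL1)} and {\rm(SL2)}.
\begin{itemize}
\item[(a)] The following are equivalent: $X$ is locally free; $X\in\F(E_1,\dots,E_n)$; $\pd X\le1$; $\pd X<\infty$.
\item[(b)] Every $\tau$-rigid module is locally free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $X$ is locally free, the submodules $\bigoplus_{l\ge j}e_lX$ filter it with factors in $\add(E_j)$. By (SL2) we have $\pd E_j\le1$. Since $Je_i\in\add(P_{i+1}\oplus\dots\oplus P_n)$, downward induction shows that every $P_i$ is locally free. So a module of finite projective dimension over $A$ also has finite projective dimension over $R$, and is locally free.

(b) We use induction on $\dim X$. Let $j$ be maximal with $e_jX\ne0$. Then $e_jX$ is a submodule, and we put $X':=X/e_jX$. For $Y\in\Fac(X')$ we have $\Hom(e_jX,Y)=0$, so $\Ext^1(X',Y)$ embeds in $\Ext^1(X,Y)=0$. Thus $X'$ is $\tau$-rigid, and hence locally free.

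Let $P\to X$ be a projective cover. The kernel of $P\to X'$ is projective. Write it as $Q\oplus Q'$, where $Q'\in\add(P_j)$ and $Q$ has no summand $P_j$. Since $\Hom(Q,e_jX)=0$, we obtain an exact sequence
$$0\to K\to P/Q\to X\to0.$$
Here $P/Q$ is locally free by (a), and $K$ embeds in $Q'$, so $e_lK=0$ for $l<j$.

Put $Y:=X/\rad(R_j)e_jX$. Every $R_j$-linear map $e_jK\to e_jY$ extends by zero to an $A$-linear map $K\to Y$. That map extends to $P/Q$, because $\Ext^1(X,Y)=0$. As $e_j(P/Q)$ is free, it follows that $\Ext^1_{R_j}(e_jX,e_jY)=0$. But $e_jY$ is a non-zero semisimple module over the local algebra $R_j$. So $e_jX$ is free.
\end{proof}

\textit{From now until the end of Section \ref{sec:frames}, the algebra $A$ is species-like.}

\begin{lemma}\label{lem:op}
$A$ is a fully dualisable $R$-bimodule, and $A^{op}$ is species-like.
\end{lemma}

\begin{proof}
Put $N:=J/J^2=R\otimes_AJ$. As $J$ is a flat left module,
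$$J^{m+1}/J^{m+2}\cong(J^m/J^{m+1})\otimes_AJ\cong(J^m/J^{m+1})\otimes_RN.$$
So $A$ is filtered by the tensor powers of $N$, and Lemma \ref{lem:bimod} gives the first claim. A right $R$-linear section of $J\to N$ induces an epimorphism $N\otimes_RA\to J$ of right $A$-modules. Both modules have dimension $\sum_{m\ge1}\dim N^{\otimes m}$. Hence $J$ is a projective right module, and the second claim follows by reversing the numbering.
\end{proof}

\begin{definition}
An $A$-module $X$ is \textit{dualisable} if it is indecomposable, rigid, and fully dualisable as an $(R,\Lambda_X)$-bimodule. In this case we put
$$\overline{X}:=X\otimes_{\Lambda_X}(\Lambda_X/\rad\Lambda_X)\qquad\text{and}\qquad\widehat{X}:=X\otimes_{\Lambda_X}D\Lambda_X\cong D(X^r).$$
\end{definition}

A dualisable module $X$ is locally free, $\tau$-rigid, and free over $\Lambda_X$. The modules $E_i$ are dualisable, with $\Lambda_{E_i}=R_i$.

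\begin{lemma}\label{lem:dual}
Let $X$ and $Y$ be dualisable.
\begin{itemize}
\item[(a)] The functor $X\otimes_{\Lambda_X}-$ is exact and fully faithful. Both $X$ and $\widehat X$ are filtered by $\overline X$, and have $\overline X$ as a submodule and as a quotient. Non-zero maps $X\to\overline X$ are surjective, and non-zero maps $\overline X\to\widehat X$ are injective.
\item[(b)] $\id\widehat X\le1$.
\item[(c)] If $\Ext^1(Y,X)=0$, then $\Ext^1(Y,\Fac(X))=0=\Ext^1(\Sub(Y),\widehat X)$. If $\Hom(Y,X)=0$, then $\Hom(Y,\widehat X)=0$.
\item[(d)] If one of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ is zero, the other is a fully dualisable $(\Lambda_X,\Lambda_Y)$-bimodule.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functor is exact because $X$ is free over $\Lambda_X$. The functor $V\mapsto\Hom(X,X\otimes V)$ is also exact, because $\Ext^1(X,\Fac(X))=0$. So the natural map $V\to\Hom(X,X\otimes V)$, being bijective for free $V$, is always bijective. This gives full faithfulness. The remaining claims follow from the corresponding facts over the local algebra $\Lambda_X$.

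(b) The right $A$-module $X^r$ is locally free. Apply Lemma \ref{lem:lf} to $A^{op}$.

(c) This follows from $\pd Y\le1$, together with (a) and (b).

(d) Consider the exact sequence $0\to\Omega\to A\otimes_RX\to X\to0$ of $(A,\Lambda_X)$-bimodules. Its first two terms are projective over $A$, and fully dualisable over $(R,\Lambda_X)$ by Lemmas \ref{lem:bimod} and \ref{lem:op}. By the long exact sequence and Lemma \ref{lem:bimod}(b), it suffices to show that $\Hom(Z,Y)$ is fully dualisable for every bimodule $Z$ with these two properties.

Let $j$ be minimal with $e_jZ\ne0$. The multiplication $P_j\otimes_{R_j}e_jZ\to Z$ is a map of bimodules and a split monomorphism of $A$-modules. Its cokernel has the same two properties, and smaller dimension. Moreover,
$$\Hom(P_j\otimes_{R_j}e_jZ,Y)\cong(e_jZ)^\ell\otimes_{R_j}e_jY$$
is fully dualisable. We conclude by induction.
\end{proof}

The next result describes the rigid extensions between two dualisable modules. Its proof uses reflection functors.

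\begin{proposition}\label{prop:ranktwo}
Let $(X,Y)$ be a stratifying system of dualisable modules with $\Hom(X,Y)=0$, and let $Z\in\F(X,Y)$ be rigid. Then there is a stratifying system $(Z_1,Z_2)$ of dualisable modules in $\F(X,Y)$ such that $Z\in\add(Z_1\oplus Z_2)$. Each $\Lambda_{Z_i}$ is isomorphic to $\Lambda_X$ or to $\Lambda_Y$.
\end{proposition}

\begin{proof}
Let $S$ and $T$ be local algebras and let $H$ be a fully dualisable $(S,T)$-bimodule. Denote by $\R(H)$ the category of triples $z=(U,V,\xi)$, where $U$ is a free $S$-module, $V$ is a free $T$-module, and $\xi:U\to H\otimes_TV$ is $S$-linear. Let $\xi^\sharp:H^r\otimes_SU\to V$ be the adjoint of $\xi$. Then $\End(z)$ is the kernel of
$$\delta:\End_S(U)\oplus\End_T(V)\to\Hom_S(U,H\otimes_TV),\qquad(\alpha,\beta)\mapsto(H\otimes\beta)\xi-\xi\alpha.$$
We call $z$ \textit{rigid} if $\delta$ is surjective. We call $(z_1,z_2)$ a \textit{good pair} if the following hold:
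\begin{itemize}
\item $z_1\oplus z_2$ is rigid and $\Hom(z_2,z_1)=0$;
\item each $\Lambda_{z_i}:=\End(z_i)^{op}$ is isomorphic to $S$ or $T$;
\item the components $U$ and $V$ of $z_i$ are fully dualisable over $(S,\Lambda_{z_i})$ and $(T,\Lambda_{z_i})$.
\end{itemize}

Take $S=\Lambda_X$, $T=\Lambda_Y$ and $H=\Ext^1(X,Y)$, which is allowed by Lemma \ref{lem:dual}(d). Each $Z\in\F(X,Y)$ sits in an exact sequence
$$0\to Y\otimes_TV\to Z\to X\otimes_SU\to0,$$
whose class is an element $\xi\in\Hom_S(U,H\otimes_TV)$. Since $\Hom(X,Y)=0=\Hom(Y,X)$, this defines an equivalence $\F(X,Y)\simeq\R(H)$. The long exact sequences give $\Ext^1(Z,Z)\cong\Coker\delta$. By Lemma \ref{lem:bimod}, a good pair corresponds to a stratifying system of dualisable modules. So it is enough to prove the following claim, for all $S$, $T$ and $H$.

\smallskip
\textit{Every rigid $z\in\R(H)$ lies in $\add(z_1\oplus z_2)$ for some good pair $(z_1,z_2)$.}
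\smallskip

\textit{Step 1. If $z$ is rigid, each of $\xi$ and $\xi^\sharp$ is injective or surjective.}
Write the map $\xi$ of free modules as the direct sum of an isomorphism and a map $\xi_0:U_0\to W_0$ with image in $\rad W_0$. For every element in the image of $\delta$, the component $U_0\to W_0$ has image in $\rad W_0$. Hence $U_0=0$ or $W_0=0$. The argument for $\xi^\sharp$ is the same. Note that an injective or surjective map of free modules over a local algebra splits.

\textit{Step 2. Two special cases.}
If $\xi$ is surjective, then $z\in\add(z_1\oplus z_2)$ for $z_1=(H,T,1)$ and $z_2=(S,0,0)$. If $\xi^\sharp$ is injective, the same holds for $z_1=(0,T,0)$ and $z_2=(S,H^r,\eta)$, where $\eta^\sharp=1$. Both pairs are good.

\textit{Step 3. Reflection.}
Suppose that $\xi$ is injective. Define $\sigma z:=(V,\Coker\xi,\zeta)\in\R(H^\ell)$, where $\zeta^\sharp:H\otimes_TV\to\Coker\xi$ is the projection. This is an equivalence from the triples in $\R(H)$ with $\xi$ injective to the triples in $\R(H^\ell)$ with $\zeta^\sharp$ surjective. Each of $z$ and $\sigma z$ is rigid exactly when the map
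$$\End_T(V)\to\Hom_S(U,\Coker\xi),\qquad\beta\mapsto\zeta^\sharp(H\otimes\beta)\xi$$
is surjective. By Lemma \ref{lem:bimod}, $\sigma$ and its inverse therefore preserve the good pairs on which they are defined.

\textit{Step 4. Induction.}
Let $a$ and $b$ be the ranks of $U$ and $V$. We use induction on $a+b$. By Steps 1 and 2 we may assume that $\xi$ is injective but not surjective, and that $\xi^\sharp$ is surjective but not injective. Then $a,b>0$. Let $s$, $t$ and $d$ be the dimensions of $S$, $T$ and $H$. Since
$$0<\dim\End(z)=sa^2+tb^2-dab,$$
we have $db<2sa$ or $da<2tb$.

If $db<2sa$, then $\sigma z$ has ranks $b$ and $db/s-a<a$. So $\sigma z\in\add(w_1\oplus w_2)$ for a good pair $(w_1,w_2)$. The map $\zeta^\sharp$ of $\sigma z$ has kernel $U\ne0$, so the corresponding map of $w_1\oplus w_2$ is not injective. By Step 1 it is surjective, and we can apply $\sigma^{-1}$ to the pair.

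If $da<2tb$, write $z=\sigma w$, where $w=(\Ker\xi^\sharp,U,\iota)\in\R(H^r)$ has ranks $da/t-b<b$ and $a$. Then $w\in\add(w_1\oplus w_2)$ for a good pair. The inclusion $\iota$ has cokernel $V\neq0$, so the structure map of $w_1\oplus w_2$ is not surjective. By Step 1 it is injective, and we can apply $\sigma$ to the pair.
\end{proof}

\section{$\tau$-rigid modules over species-like algebras}\label{sec:frames}

A \textit{frame} is a stratifying system $(Y_1,\dots,Y_n)$ of size $n$ in which each $Y_c$ is dualisable and each $\Lambda_{Y_c}$ is isomorphic to some $R_i$. For example, $(E_1,\dots,E_n)$ is a frame. The main result of this section is the following.

\begin{theorem}\label{thm:frame}
Every $\tau$-rigid $A$-module lies in $\add(Y_1\oplus\dots\oplus Y_n)$ for some frame $(Y_1,\dots,Y_n)$.
\end{theorem}

We first study maps between the members of a frame. Put
$$\langle X,Y\rangle:=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).$$
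This number is a linear function of the dimension vector $\udim Y$ when $\pd X\le1$, and of $\udim X$ when $\id Y\le1$. For a frame, Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:euler}
\langle Y_d,Y_c\rangle=\langle Y_d,\widehat{Y}_c\rangle=0\quad(d>c),\qquad\langle Y_c,Y_c\rangle=\langle Y_c,\widehat{Y}_c\rangle=\dim\Lambda_{Y_c}.
\end{equation}
In particular, the vectors $\udim Y_c$ form a basis of $\mathbb{Q}^n$.

\begin{lemma}\label{lem:plane}
Let $(Y_1,\dots,Y_n)$ be a frame and let $I\in\Fac(Y_a)\cap\Sub(Y_{a+1})$. Then $\udim I$ lies in the plane spanned by $\udim Y_a$ and $\udim Y_{a+1}$.
\end{lemma}

\begin{proof}
Write $\udim I=\sum_c\lambda_c\udim Y_c$. For $c>a+1$ we have $\Hom(Y_c,I)=0$ because $I\in\Sub(Y_{a+1})$, and $\Ext^1(Y_c,I)=0$ because $I\in\Fac(Y_a)$. By \eqref{eq:euler} and downward induction, $\lambda_c=0$ for these $c$. For $c<a$, Lemma \ref{lem:dual}(c) gives $\Hom(I,\widehat Y_c)=0=\Ext^1(I,\widehat Y_c)$. By \eqref{eq:euler} and upward induction, $\lambda_c=0$ for these $c$ too.
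\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $X=Y_a$ and $Y=Y_{a+1}$ be consecutive members of a frame, with $H:=\Hom(X,Y)\ne0$. Then $\Ext^1(X,Y)=0$, and the evaluation map $X\otimes_{\Lambda_X}H\to Y$ is injective or surjective.
\end{proposition}

\begin{proof}
Since $X$ and $Y$ are filtered by $\overline X$ and $\overline Y$, there is a non-zero map $f:\overline X\to\overline Y$. Its image $I$ lies in $\Fac(X)\cap\Sub(Y)$, so $\udim I=\lambda\udim X+\mu\udim Y$ by Lemma \ref{lem:plane}. By Lemma \ref{lem:dual}(c) and \eqref{eq:euler},
$$\dim\Hom(Y,I)=\mu\dim\Lambda_Y\qquad\text{and}\qquad\dim\Hom(I,\widehat X)=\lambda\dim\Lambda_X.$$
Now apply Lemma \ref{lem:dual}(a). If $f$ is not surjective, then $\Hom(Y,I)=0$, so $\mu=0$. If $f$ is not injective, then $\Hom(I,\widehat X)=0$, so $\lambda=0$. As $I\ne0$, the map $f$ is surjective or injective.

If $f$ is surjective, then $\overline Y\in\Fac(X)$, so $\Ext^1(X,\overline Y)=0$. If $f$ is injective, then $\overline X\in\Sub(Y)$, so $\Ext^1(\overline X,\widehat Y)=0$. Hence $\Ext^1(X,\widehat Y)=0$, and again $\Ext^1(X,\overline Y)=0$, because $\overline Y$ is a quotient of $\widehat Y$. In both cases $\Ext^1(X,Y)=0$.

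By Lemma \ref{lem:dual}(d), $H$ is free over $\Lambda_X$, so $X\otimes H\in\add(X)$. Let $K$, $I'$ and $C$ be the kernel, image and cokernel of the evaluation map. By Lemma \ref{lem:plane}, applied to $I'$, the vectors $\udim K$ and $\udim C$ lie in the plane spanned by $\udim X$ and $\udim Y$. The numbers $\langle X,X\otimes H\rangle$, $\langle X,I'\rangle$ and $\langle X,Y\rangle$ all equal $\dim H$. Hence both vectors lie on the line in this plane on which $\langle X,-\rangle$ vanishes.

Suppose that $C\ne0$. Dimension vectors are non-negative, so $\udim K=\rho\udim C$ with $\rho\ge0$. We have $\langle Y,C\rangle>0$, because $C$ is a non-zero quotient of $Y$. We also have $\langle Y,K\rangle\le0$, because $K\in\Sub(X)$ and $\Hom(Y,X)=0$. Therefore $\rho=0$ and $K=0$.
\end{proof}

\begin{proposition}\label{prop:mutation}
Let $X=Y_a$ and $Y=Y_{a+1}$ be consecutive members of a frame. Then there is a module $L$ such that replacing $(X,Y)$ by $(L,X)$ gives a frame.
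\end{proposition}

\begin{proof}
If $\Hom(X,Y)\ne0$, put $H:=\Hom(X,Y)$. According as the evaluation map is injective or surjective, define $L$ by
$$0\to X\otimes H\to Y\to L\to0\qquad\text{or}\qquad0\to L\to X\otimes H\to Y\to0.$$
If $\Hom(X,Y)=0$, put $H:=\Ext^1(X,Y)$ and take the universal extension
$$0\to Y\to L\to X\otimes H\to0,$$
whose connecting map $\Hom(X,X\otimes H)\to H$ is the canonical isomorphism. In all cases $H$ is fully dualisable by Lemma \ref{lem:dual}(d).

Each sequence gives a triangle $X'\to Y\to L'\to X'[1]$ in the derived category. Here $X'$ is a shift of $X\otimes H$, the object $L'$ is $L$ or $L[1]$, and $\Hom(X,L'[m])=0$ for all $m$. Since also $\Hom(Y,X[m])=0$ for all $m$, we get
$$\Hom(Y,Y[m])\cong\Hom(Y,L'[m])\cong\Hom(L',L'[m]).$$
So $L$ is rigid, and sending an endomorphism of $Y$ to the unique compatible endomorphism of $L'$ identifies $\Lambda_Y$ with $\Lambda_L$. The defining sequence is then a sequence of $(A,\Lambda_Y)$-bimodules; in the last case this uses the naturality of the connecting map. By Lemma \ref{lem:bimod}, $L$ is dualisable. The required orthogonality with the other members holds because $L$ lies in the triangulated subcategory generated by $X$ and $Y$.
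\end{proof}

We refer to this operation as \textit{moving $Y$ to the left}. It changes no other member of the frame. By moving the intermediate members to the left of $Y_a$, we can make any two members $Y_a$ and $Y_b$ consecutive. This gives the following.

\begin{corollary}\label{cor:dichotomy}
Proposition \ref{prop:dichotomy} holds for any two members $X=Y_a$ and $Y=Y_b$ of a frame with $a<b$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Let $M$ be $\tau$-rigid. By Lemma \ref{lem:lf}, $M$ is filtered by the frame $(E_1,\dots,E_n)$. If $M$ is filtered by a frame $(Y_1,\dots,Y_n)$, the multiplicities $m_c$ of the $Y_c$ are determined by $\udim M$. Choose such a frame with $\sum_cm_c$ minimal. Moving the members of multiplicity zero to the left, we may assume that the indices $c$ with $m_c>0$ form an interval. If there are no extensions between the members in this interval, then $M\cong\bigoplus_cY_c^{m_c}$ and we are done.

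Otherwise, choose $a<b$ in this interval with $\Ext^1(Y_a,Y_b)\ne0$ and $b-a$ minimal. By Corollary \ref{cor:dichotomy}, $\Hom(Y_a,Y_b)=0$. We show that the frame can be permuted so that $b=a+1$.

Let $\mathcal{C}$ be the set of indices $c$ with $a<c<b$ and $\Hom(Y_a,Y_c)\ne0$, and let $c\in\mathcal{C}$. Suppose that the evaluation map $Y_a^h\to Y_c$ is injective. Its cokernel is locally free, so $\Ext^1(Y_c,Y_b)$ maps onto $\Ext^1(Y_a^h,Y_b)\ne0$. This contradicts the minimality of $b-a$. Hence $Y_c\in\Fac(Y_a)$ by Corollary \ref{cor:dichotomy}. It follows that $\Hom(Y_c,Y_d)=0$ whenever $c\in\mathcal{C}\cup\{a\}$, $a<d\le b$ and $d\notin\mathcal{C}$.

Reorder the indices from $a$ to $b$ as follows. First take the intermediate indices outside $\mathcal{C}$, then $a$, then $b$, and finally the indices in $\mathcal{C}$, keeping the order within each group. Between two members whose order has been reversed there are no maps and no extensions. So the result is a frame, and we may assume that $b=a+1$.

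Consider the filtration \eqref{eq:filt} of $M$. Lemma \ref{lem:rigid} shows first that $M^a$ is rigid, and then that $Z:=M^a/M^{a+2}$ is rigid. By Proposition \ref{prop:ranktwo}, $Z\cong Z_1^u\oplus Z_2^v$ for a stratifying system $(Z_1,Z_2)$ in $\F(Y_a,Y_{a+1})$, and replacing $(Y_a,Y_{a+1})$ by $(Z_1,Z_2)$ gives a frame. This frame filters $M$.

Clearly $u+v\le m_a+m_{a+1}$. Equality would give $Z\cong Y_a^{m_a}\oplus Y_{a+1}^{m_{a+1}}$, which is not rigid. So the new frame has smaller total multiplicity, a contradiction.
\end{proof}

We can now compute traces.

\begin{corollary}\label{cor:trace}
Let $U\oplus V$ be $\tau$-rigid. Then $V/\Tr_U(V)$ is locally free. If moreover $V$ is indecomposable and $V\notin\Fac(U)$, then $\Tr_U(V)\in\add(U)$.
\end{corollary}

\begin{proof}
We prove the first claim by induction on the number of indecomposable summands of $U$. For $U=0$ it is Lemma \ref{lem:lf}(b). Otherwise let $X$ be an indecomposable summand of $U$, and put $fW:=W/\Tr_X(W)$. This is the torsion free functor for the torsion class $\Fac(X)$.

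Let $W$ be an indecomposable summand of $U\oplus V$. By Theorem \ref{thm:frame}, $X$ and $W$ are members of one frame. If $W\not\cong X$ and $\Hom(X,W)\neq0$, then $X$ precedes $W$. So, by Corollary \ref{cor:dichotomy}, the trace $\Tr_X(W)$ always equals $W$ or lies in $\add(X)$. Thus $f(U\oplus V)$ is locally free. It is rigid by Lemma \ref{lem:rigid}, and hence $\tau$-rigid.

Since $\Ext^1(U\oplus V,\Fac(X))=0$, every map $W\to fW'$ lifts to $W'$ whenever $W,W'\in\add(U\oplus V)$. This has two consequences. First, $\End(fW)$ is a quotient of $\End(W)$. As $fX=0$, the module $fU$ therefore has fewer indecomposable summands than $U$. Second, $V/\Tr_U(V)\cong fV/\Tr_{fU}(fV)$. The first claim follows by induction.

For the second claim we use the argument of \cite[Lemma 4.1]{HR}. Put $I:=\Tr_U(V)$ and $C:=V/I$, and choose an epimorphism $U^m\to I$. Since $\pd C\le1$, the sequence $0\to I\to V\to C\to0$ is the push-out of a sequence $0\to U^m\to E\to C\to0$. This gives an exact sequence
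$$0\to U^m\to I\oplus E\to V\to0,$$
which splits because $\Ext^1(V,U)=0$. So $I$ is a summand of $U^m\oplus V$. As $V$ is indecomposable and $\dim I<\dim V$, we get $I\in\add(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:species}]
Part (a) follows from Theorem \ref{thm:frame}. For (b), the modules $\Delta_M(i)$ are locally free by Corollary \ref{cor:trace}. Conversely, a stratifying system of locally free modules has members of projective dimension at most one, so it satisfies the condition of Theorem \ref{thm:image}(a).

(c) By Theorem \ref{thm:frame}, all indecomposable rigid locally free modules are dualisable, and every stratifying system of $n$ such modules is a frame. The same holds over $A^{op}$.

Let $X$ and $Y$ be dualisable. If $\Ext^1(Y,X)=0$, then $\Ext^1(\overline Y,\widehat X)=0$ by Lemma \ref{lem:dual}, and so $\Ext^1(\widehat Y,\widehat X)=0$. The same implication holds for $\Hom$. Moreover $\End(\widehat X)\cong\End(X)$. Since $D(X^r)=\widehat X$, the assignment $X\mapsto X^r$ sends stratifying systems of dualisable $A$-modules to stratifying systems of dualisable $A^{op}$-modules, in reverse order. The corresponding assignment for $A^{op}$ is its inverse.

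Apply this to $\Delta_M$. By part (b) for $A^{op}$ and Theorem \ref{thm:MT}(a), the resulting system can be completed to a frame by adding members in front. Returning to $A$, we obtain a frame that begins with $\Delta_M$. Now move the new members to the left until they reach the prescribed positions. By (b), the resulting frame is induced by a $\tau$-tilting module.
\end{proof}

\section{Standardly stratified endomorphism algebras}\label{sec:converse}

In this section we assume that $A$ satisfies condition (b) of Theorem \ref{thm:main}, and we show that $A$ is species-like. By Theorem \ref{thm:MT}(a) and (S3), the condition then holds for all basic $\tau$-rigid modules. The first step is known \cite{Li}, and we include its short proof.

\begin{lemma}\label{lem:directed}
After renumbering the idempotents, $A$ satisfies {\rm(SL1)} and {\rm(SL2)}.
\end{lemma}

\begin{proof}
Every decomposition of ${}_AA$ is TF-admissible, so $A$ is standardly stratified for every order. Let $i\ne j$ and $\Hom(P_j,P_i)\ne0$. Placing $j$ last, (S2) shows that $P_j$ is isomorphic to a proper submodule of $P_i$. Numbering the projectives by decreasing dimension therefore gives (SL1).

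Fix $i$. Use the order in which $i$ comes first and the other indices follow in decreasing numerical order. The standard modules are then $E_i$ and the $P_j$ with $j\ne i$. By (S1), $Je_i$ is projective.
\end{proof}

\begin{lemma}\label{lem:two}
Let $V\oplus W$ be $\tau$-rigid, with $V$ and $W$ indecomposable and $V\notin\Fac(W)$. Then $\Hom(W,V)$ is a free $\Lambda_W$-module, and its rank $s$ satisfies $s\dim\Hom(V,W)<\dim\End(V)$.
\end{lemma}

\begin{proof}
Put $T:=V\oplus W$. The algebra $\Lambda_T$ is standardly stratified with $W$ last. By (S2), the trace of $\Hom(T,W)$ in $\Hom(T,V)$ is isomorphic to $\Hom(T,W)^s$ for some $s$. Its component at $W$ is the whole of $\Hom(W,V)$, and its component at $V$ is contained in $\rad\End(V)$.
\end{proof}

\begin{proposition}\label{prop:converse}
$A$ satisfies {\rm(SL3)}.
\end{proposition}

\begin{proof}
Let $i<j$ with $N:=e_j(J/J^2)e_i\ne0$. We must show that $N$ is a fully dualisable $(R_j,R_i)$-bimodule. It is free over $R_j$ by (SL2). Consider
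$$\Gamma:=A/A(1-e_i-e_j)A\cong\begin{pmatrix}R_i&0\\N&R_j\end{pmatrix}.$$
This algebra satisfies (SL1) and (SL2), so its $\tau$-rigid modules have projective dimension at most one over $\Gamma$. They are also $\tau$-rigid over $A$, by \eqref{eq:AS}, because $\modu(\Gamma)$ is closed under quotients and extensions in $\modu(A)$. Thus Lemma \ref{lem:two} applies to them.

We work in $K^b(\proj\Gamma)$. By Theorem \ref{thm:AIR}(a), each indecomposable summand of a two-term silting complex is a rigid module or a shifted projective $P[1]$. Let $U\oplus V$ be a basic two-term silting complex with $U$ and $V$ indecomposable and $\Hom(U,V)\ne0$. There are no non-zero maps from $P[1]$ to a module, and $e_i\Gamma e_j=0$. Hence:
\begin{itemize}
\item[$(*)$] if $U$ and $V$ are not both modules, then $V$ is a shifted projective and $\Hom(V,U)=0$.
\end{itemize}

Call a pair $(U,V)$ of indecomposable objects a \textit{link} if $U\oplus V$ is a shift of a two-term silting complex, $\Hom(U,V)\ne0$, and
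$$\Hom(U,V[m])=0\quad(m\ne0),\qquad\Hom(V,U[m])=0\quad(m\in\mathbb{Z}).$$
The pair $(\Gamma e_j,\Gamma e_i)$ is a link with $\Hom(\Gamma e_j,\Gamma e_i)=N$. It therefore suffices to prove the following for every link $(U,V)$: the bimodule $H:=\Hom(U,V)$ is projective on both sides, and each of $H^r$ and $H^\ell$ is the bimodule of another link.

\textit{The right dual.} After a shift, we may assume that $U\oplus V$ is two-term and that $U$ is a module. Indeed, if $U$ is a shifted projective, then $U\oplus V\cong\Gamma[1]$ by $(*)$. Since $\Hom(V,U)=0$, we have $U\notin\Fac(H^0(V))$. So the left mutation $V\oplus W$ at $U$ is two-term. Consider its triangle
$$U\to V^g\to W\to U[1],\qquad g\ge1.$$
It gives $\Hom(V,W[m])\cong\Hom(V,V^g[m])$ for all $m$, and $\Hom(W,V[m])=0$ for $m\ne0$. It also gives an exact sequence
$$0\to\Hom(W,V)\to\Hom(V^g,V)\to H\to0.$$
We claim that $\Hom(W,V)=0$. By $(*)$ we may assume that $V$ and $W$ are modules. Then $W\in\Fac(V)$. As $V\oplus W$ has a TF-admissible decomposition, $V\notin\Fac(W)$. Since $\dim\Hom(V,W)=g\dim\End(V)$, Lemma \ref{lem:two} forces $s=0$. This proves the claim.

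Thus $(V,W)$ is a link, and $H\cong\Hom(V^g,V)$ is free over $\Lambda_V$. Every endomorphism of $U$ extends uniquely to an endomorphism of the triangle, and this identifies $\Lambda_U$ with $\Lambda_W$. With this identification,
$$\Hom(V,W)\cong\Hom(V,V^g)\cong\Hom(V^g,V)^r\cong H^r$$
as bimodules.

\textit{The left dual.} After a shift, we may assume that $U\oplus V$ is two-term and not isomorphic to $\Gamma$. Then the right mutation $W\oplus U$ at $V$ is two-term. If $V$ is a shifted projective, this is Theorem \ref{thm:AIR}(b). Otherwise $U$ is a module by $(*)$, its two-term mutation is the left one as above, and Theorem \ref{thm:AIR}(c) applies. Consider the triangle
$$W\to U^g\to V\to W[1],\qquad g\ge1.$$
It gives $\Hom(W,U[m])\cong\Hom(U^g,U[m])$ for all $m$, and $\Hom(U,W[m])=0$ for $m\ne0$. It also gives an exact sequence
$$0\to\Hom(U,W)\to\Hom(U,U^g)\to H\to0.$$
The last map is a projective cover of $\Lambda_U$-modules, because the approximation is minimal.

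We claim that $\Hom(U,W)=0$. By $(*)$ we may assume that $W$ and $U$ are modules. The left mutation of $W\oplus U$ at $W$ is the two-term complex $U\oplus V$, so $W\notin\Fac(U)$. By Lemma \ref{lem:two}, $\Hom(U,W)$ is free over $\Lambda_U$. So $H$ has finite projective dimension over this local algebra, and is free. Its projective cover is then an isomorphism, which proves the claim.

Thus $(W,U)$ is a link, and $H\cong\Hom(U,U^g)$ is free over $\Lambda_U$. As before, $\Lambda_W\cong\Lambda_V$ and $\Hom(W,U)\cong\Hom(U^g,U)\cong H^\ell$ as bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:trace} shows that (d) implies (c). If (c) holds, the kernel of $M_i\to\Delta_M(i)$ lies in $\add(M_{>i})$, and downward induction on $i$ gives (a). Theorem \ref{thm:MT}(c) shows that (a) implies (b). Finally, (b) implies (d) by Lemma \ref{lem:directed} and Proposition \ref{prop:converse}.
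\end{proof}

\section{Examples}\label{sec:examples}

We end with some species-like algebras, and with examples showing that our hypotheses are needed.

\begin{example}
Basic hereditary algebras are species-like, since their $R_i$ are division algebras. So is $S\otimes_kkQ$, for any local algebra $S$ and any acyclic quiver $Q$.

For a larger family, choose local self-injective algebras $R_1,\dots,R_n$. For $j>i$, choose $(R_j,R_i)$-bimodules $N_{ji}$ that are projective on both sides. The tensor algebra of $\bigoplus N_{ji}$ over $\prod R_i$ is species-like by Lemma \ref{lem:bimod}(c). This family contains the algebras $H(C,D,\Omega)$ of \cite{GLS1}. It also allows non-commutative $R_i$, such as modular group algebras of $p$-groups.
\end{example}

\begin{example}
Let $S=k[x,y]/(x,y)^2$ and $A=\left(\begin{smallmatrix}S&0\\S&k\end{smallmatrix}\right)$. Here $J$ is projective on both sides, and both $A$ and $A^{op}$ are standardly stratified for every order. However, $J^\ell=DS$ is not a projective $S$-module, so (SL3) fails.

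An $A$-module consists of an $S$-module $V_1$, a vector space $V_2$ and an $S$-linear map $V_1\to DS\otimes_kV_2$. Let $W$ be given by $V_2=k$ and the projective cover $S^2\to DS$. The structure map of $W\oplus E_1$ is surjective and $V_1$ is free, so $W\oplus E_1$ is rigid and locally free. Hence it is a tilting module. Since $E_1\in\Fac(W)$, its only TF-admissible order is $(W,E_1)$.

Now $\Hom(E_1,W)=\Ker(S^2\to DS)$ is a non-zero semisimple $S$-module, so it is not free. Therefore $\End(W\oplus E_1)^{op}$ is not standardly stratified for this order.
\end{example}

\begin{example}
Let $A$ be the radical square zero algebra with a loop at the vertex $1$ and an arrow $1\to2$. It satisfies (SL1) and (SL2). The socle of $P_1$ contains both simple modules, so every non-zero module has a non-zero map to $P_1$. No module can follow $P_1$ in a stratifying system. Thus Theorem \ref{thm:species}(c) can fail without (SL3).
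\end{example}

\begin{example}
Let $A$ be the radical square zero algebra of the quiver $1\rightleftarrows2$, which has infinite global dimension. Its indecomposable modules are $S_1$, $S_2$, $P_1$ and $P_2$, and all four are $\tau$-rigid. The stratifying systems with more than one member are $(P_1,S_1)$, $(P_2,S_2)$, $(S_1,P_2)$ and $(S_2,P_1)$. In each of them $\Hom(\Theta(1),\tau\Theta(2))=0$. By Theorem \ref{thm:image}(a), every stratifying system has the form $\Delta_M$, although $A$ is not hereditary.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \textit{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{AI} T. Aihara and O. Iyama, \textit{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem{AdS} E. R. Alvares and M. V. dos Santos, \textit{Stratifying systems via a nested family of torsion pairs}, arXiv:2410.14016.

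\bibitem{AMdS} E. R. Alvares, E. N. Marcos and M. V. dos Santos, \textit{A topological approach to torsion theory with applications to homological systems}, arXiv:2612.12094.

\bibitem{AS} M. Auslander and S. O. Smal\o, \textit{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, \textit{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973), 17--32.

\bibitem{BKT} A. B. Buan, M. Kaipel and H. U. Terland, \textit{Mutating ordered $\tau$-rigid modules with applications to Nakayama algebras}, arXiv:2501.13694.

\bibitem{BM} A. B. Buan and B. R. Marsh, \textit{$\tau$-exceptional sequences}, J. Algebra 585 (2021), 36--68.

\bibitem{CB} W. Crawley-Boevey, \textit{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14 (1993), 117--124.

\bibitem{DIJ} L. Demonet, O. Iyama and G. Jasso, \textit{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

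\bibitem{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, \textit{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem{DW} H. Derksen and J. Weyman, \textit{On the canonical decomposition of quiver representations}, Compos. Math. 133 (2002), 245--265.

\bibitem{Dl} V. Dlab, \textit{Quasi-hereditary algebras revisited}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. 4 (1996), 43--54.

\bibitem{DR} V. Dlab and C. M. Ringel, \textit{Quasi-hereditary algebras}, Illinois J. Math. 33 (1989), 280--291.

\bibitem{DRS} P. Dowbor, C. M. Ringel and D. Simson, \textit{Hereditary Artinian rings of finite representation type}, Lecture Notes in Math. 832 (1980), 232--241.

\bibitem{ES} K. Erdmann and C. S\'aenz, \textit{On standardly stratified algebras}, Comm. Algebra 31 (2003), 3429--3446.

\bibitem{GLS1} C. Geiss, B. Leclerc and J. Schr\"oer, \textit{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), 61--158.

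\bibitem{GLS2} C. Geiss, B. Leclerc and J. Schr\"oer, \textit{Rigid modules and Schur roots}, Math. Z. 295 (2020), 1245--1277.

\bibitem{HR} D. Happel and C. M. Ringel, \textit{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{Ig} K. Igusa, \textit{Notes on the no loops conjecture}, J. Pure Appl. Algebra 69 (1990), 161--176.

\bibitem{Ja} G. Jasso, \textit{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem{Ku} J. K\"ulshammer, \textit{Pro-species of algebras I: Basic properties}, Algebr. Represent. Theory 20 (2017), 1215--1238.

\bibitem{Li} L. Li, \textit{Algebras stratified for all linear orders}, arXiv:1110.6501.

\bibitem{MST} O. Mendoza, C. S\'aenz and H. Treffinger, \textit{Stratifying systems and $g$-vectors}, arXiv:2111.11376.

\bibitem{MT} O. Mendoza and H. Treffinger, \textit{Stratifying systems through $\tau$-tilting theory}, arXiv:1904.11903.

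\bibitem{No} I. Nonis, \textit{$\tau$-exceptional sequences for representations of quivers over local algebras}, arXiv:2502.15417.

\bibitem{Ri} C. M. Ringel, \textit{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

\bibitem{Tr} H. Treffinger, \textit{The size of a stratifying system can be arbitrarily large}, arXiv:2102.02104.

\end{thebibliography}

\end{document}
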